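\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\C}{\mathcal C}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ob}{\mathrm{Ob}\,}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Ring}{\mathrm{Ring}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lFlat}{\mathrm{L.Flat}}
\newcommand{\Mod}[1]{\mathrm{Mod}\text{-}#1}
\newcommand{\fp}[1]{\mathrm{mod}\text{-}#1}
\newcommand{\cmod}[1]{\mathrm{Mod}_{\mathrm{cart}}(#1)}

\title{A short proof of the Representation Theorem for cartesian modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
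We give a short proof of the Representation Theorem of Estrada and Virili, which identifies the (cartesian) modules over a diagram of rings with the locally flat (cartesian) modules over the induced diagram of categories of finitely presented modules. One tensor-evaluation isomorphism yields both the essential surjectivity of the Yoneda functor and its compatibility with the cartesian condition. The proof assumes only elementary module theory. In particular, it does not assume Crawley-Boevey's Representation Theorem or any structure theorem for flat functors.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\C$ be a small category. A \emph{strict representation} of $\C$ by rings is a functor $R\colon\C\to\Ring$, where rings are associative and unital. A right $R$-module is a family of right $R_c$-modules $M_c$, together with compatible maps $M_c\to M_d$ indexed by the arrows $c\to d$ of $\C$. It is \emph{cartesian} when all the induced maps $M_c\otimes_{R_c}R_d\to M_d$ are bijective. For example, if $R$ is the structure sheaf of a scheme, restricted to the affine open subsets, then the cartesian modules are the quasi-coherent sheaves (see \cite{EE,EV}).

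For a single ring $A$, a theorem of Crawley-Boevey \cite[Theorem 1.4]{CB} shows that $M\mapsto Y(M)=\Hom_A(-,M)$ identifies the right $A$-modules with the flat contravariant functors on the category $\fp A$ of finitely presented modules. In order to study purity for quasi-coherent sheaves, Estrada and Virili extended this result to all strict representations. They assembled the categories $\fp{R_c}$ into a pseudofunctor $R_{fp}$, and they considered the \emph{locally flat} $R_{fp}$-modules, that is, those with flat components. The definitions are recalled in Section \ref{sec.modules}. Their main theorem \cite[Theorem 4.13]{EV} reads as follows.

\medskip\par\noindent
{\bf Representation Theorem.} {\em For every small category $\C$ and every functor $R\colon\C\to\Ring$, the Yoneda functor $Y\colon\Mod R\to\Mod{R_{fp}}$ gives equivalences of categories
\[
\Mod R\simeq\lFlat(\Mod{R_{fp}})\qquad\text{and}\qquad\cmod R\simeq\lFlat(\cmod{R_{fp}}).
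\]}
\begin{proof}
This is Theorem \ref{main}.
\end{proof}

The proof in \cite{EV}, the only one we are aware of, has three ingredients. The first is Crawley-Boevey's theorem, which rests on the description of flat functors as direct limits of representable ones \cite{OR}. The second is a comparison of $Y$ with extension of scalars. This is established objectwise, made natural by means of a quasi-inverse of $Y$ and the uniqueness of adjoints, and then applied to adjoint morphisms \cite[4.1--4.4]{EV}. The third is a compatibility between the counits of composable change of base adjunctions, which is used to show that $Y$ is well defined \cite[Lemmas 3.3, 3.4 and 4.9]{EV}.

We replace the first two ingredients by a single statement. Given a ring homomorphism $A\to B$, write $\Phi_!$ for the extension of scalars along the functor $\Phi=-\otimes_AB\colon\fp A\to\fp B$.

\medskip\par\noindent
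{\bf Proposition.} {\em For every flat functor $X\colon(\fp A)^{op}\to\Ab$, the evaluation map
\[
\theta\colon\Phi_!X\longrightarrow Y(X(A)\otimes_AB)
\]
is an isomorphism.}
\begin{proof}
This is Proposition \ref{key}.
\end{proof}

The reason is that both sides are left exact and that they agree at $B$. For the identity homomorphism of $R_c$, the proposition says that every flat functor comes from a module. For the homomorphisms $R_c\to R_d$, it shows that $Y$ preserves and reflects the cartesian condition. Since $\theta$ is given by an explicit formula, no further comparison of adjunctions is needed. In place of the third ingredient, we evaluate the module axioms on generators. This one computation shows that $Y$ is well defined and fully faithful, and that membership in its essential image can be tested componentwise (Proposition \ref{glue}).

The tools we use are classical. The proposition is a version, over a ring with several objects, of the tensor-evaluation isomorphism for a flat module and a finitely presented one, and we use the usual proof by a finite presentation \cite[Chapter I, \S2, no.~9]{Bou}. A similar argument for functor categories appears in \cite[Lemma A.1]{Holm}. Its two consequences are known from \cite{CB} and \cite[Proposition 4.1]{EV}, and the link between flatness and left exactness is standard. Our contribution is to derive the whole theorem from this isomorphism and the Yoneda Lemma. Apart from the basic properties of $\Hom$ and $\otimes$ over rings, we take three facts for granted: every module is a direct limit of finitely presented modules, $\Hom_A(F,-)$ preserves direct limits when $F$ is finitely presented, and direct limits are exact in $\Ab$.

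Let us mention two later descriptions of categories of modules over a representation. Di, Li, Liang and Yu \cite{DLLY} apply Crawley-Boevey's theorem to a whole category of representations, and obtain flat functors on its finitely presented objects. Wu \cite{Wu} describes a variant of $\Mod R$, with the structural maps reversed, by means of a linear Grothendieck construction. Both equivalences have a different target from the one considered here, and we use neither of them.

\section{Preliminaries: Functors on finitely presented modules}

Throughout this section $A$ is a ring. All modules are right modules, and functors between preadditive categories are additive. As in \cite{EV}, we regard $\fp A$ as a small category.\footnote{For each ring under consideration, choose a set of finitely presented modules containing all the $A^n$ and meeting every isomorphism class. Then close these sets, in countably many steps, under extension of scalars along the homomorphisms under consideration.} For an element $x$ of a module $M$, we denote by $\hat x\colon A\to M$ the map $a\mapsto xa$. Thus $f\circ\hat x=\widehat{f(x)}$ for every linear map $f$ defined on $M$.

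\subsection{Tensor product and flat functors}

Let $X\colon(\fp A)^{op}\to\Ab$ be a functor. Given $t\in X(F)$ and $f\colon F'\to F$, we write $tf$ for $X(f)(t)\in X(F')$. The group $X(A)$ is an $A$-module under $ma=m\hat a$, and each $t\in X(F)$ defines an $A$-linear map
\begin{equation}\label{bar}
\bar t\colon F\longrightarrow X(A),\qquad \bar t(x)=t\hat x,\qquad\text{which satisfies}\qquad\overline{tf}=\bar t\circ f.
\end{equation}

We write $\boxtimes$ for the tensor product over $\fp A$, to distinguish it from tensor products over rings.

\begin{definition}
For a functor $T\colon\fp A\to\Ab$, the group $X\boxtimes T$ is generated by biadditive symbols $t\boxtimes y$, where $F\in\fp A$, $t\in X(F)$ and $y\in T(F)$, subject to the relations
\[
tf\boxtimes y'=t\boxtimes T(f)(y')\qquad(f\colon F'\to F,\ \ t\in X(F),\ \ y'\in T(F')).
\]
The functor $X$ is \emph{flat} if $X\boxtimes-$ is exact.
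\end{definition}

By construction, $\boxtimes$ preserves direct limits in each variable. There are natural isomorphisms
\begin{equation}\label{coyoneda}
\begin{aligned}
X(F)&\cong X\boxtimes\Hom_A(F,-),&\qquad t&\mapsto t\boxtimes\id_F,\\
T(F)&\cong\Hom_A(-,F)\boxtimes T,&\qquad y&\mapsto\id_F\boxtimes y,
\end{aligned}
\end{equation}
whose inverses are $t\boxtimes f\mapsto tf$ and $f\boxtimes y\mapsto T(f)(y)$, respectively.

\subsection{The Yoneda functor}

For an $A$-module $M$, let $Y(M)$ be the restriction of $\Hom_A(-,M)$ to $\fp A$. For a linear map $h$, let $Y(h)$ be composition with $h$. We include the proof of the following standard lemma.

\begin{lemma}\label{yoneda}
Let $M$ and $N$ be $A$-modules. Then:
\begin{enumerate}[\rm (1)]
\item each natural transformation $\xi\colon Y(M)\to Y(N)$ equals $Y(h)$ for a unique linear map $h\colon M\to N$;
\item $Y(M)$ is flat.
\end{enumerate}
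\end{lemma}
\begin{proof}
(1) The only candidate is the additive map $h(m)=\xi(\hat m)(1)$. For $u\colon F\to M$ and $x\in F$, naturality gives
\[
\xi(u)(x)=(\xi(u)\circ\hat x)(1)=\xi(u\circ\hat x)(1)=h(u(x)).
\]
Taking $u=\hat m$ and $x=a\in A$, we get $h(m)a=h(ma)$. So $h$ is linear and $\xi=Y(h)$.

(2) Write $M=\varinjlim F_i$ with $F_i\in\fp A$. Then $Y(M)=\varinjlim\Hom_A(-,F_i)$, so \eqref{coyoneda} gives $Y(M)\boxtimes T\cong\varinjlim T(F_i)$, naturally in $T$. The right-hand side is exact in $T$.
\end{proof}

\subsection{Change of base}

Let $\phi\colon A\to B$ be a ring homomorphism and put $\Phi=-\otimes_AB\colon\fp A\to\fp B$. We regard $B$-modules as $A$-modules through $\phi$. If $N$ is a $B$-module, the \emph{adjoint} of an $A$-linear map $h\colon M\to N$ is
\[
\widetilde h\colon M\otimes_AB\longrightarrow N,\qquad\widetilde h(m\otimes b)=h(m)b.
\]
The corresponding notions for functors are as follows (see \cite[\S2.3]{EV}). For contravariant functors $X$ on $\fp A$ and $Z$ on $\fp B$, one puts
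\[
\Phi^*Z=Z\circ\Phi\qquad\text{and}\qquad(\Phi_!X)(G)=X\boxtimes\Hom_B(G,\Phi(-))\quad(G\in\fp B).
\]
The \emph{adjoint} of a natural transformation $\xi\colon X\to\Phi^*Z$ is
\begin{equation}\label{adjoint}
\widetilde\xi\colon\Phi_!X\longrightarrow Z,\qquad\widetilde\xi(t\boxtimes g)=\xi(t)g\qquad(t\in X(F),\ \ g\colon G\to\Phi F).
\end{equation}

\section{Modules over a strict representation}\label{sec.modules}

In this section we fix a small category $\C$ and a functor $R\colon\C\to\Ring$. The letters $\alpha\colon c\to d$ and $\beta\colon d\to e$ always stand for arbitrary composable arrows of $\C$.

\subsection{The two categories of modules}

The \emph{induced representation} $R_{fp}$ assigns to $c$ the category $\fp{R_c}$, and to $\alpha$ the extension of scalars $\Phi_\alpha=-\otimes_{R_c}R_d$ along $R_\alpha$. Its coherence isomorphisms are
\begin{align*}
\mu_{\beta,\alpha}&\colon\Phi_\beta\Phi_\alpha F\longrightarrow\Phi_{\beta\alpha}F,&(x\otimes r)\otimes s&\longmapsto x\otimes R_\beta(r)s,\\
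\delta_c&\colon F\longrightarrow\Phi_{\id_c}F,&x&\longmapsto x\otimes1.
\end{align*}
The next definition spells out \cite[Definitions 3.6, 3.22 and 4.11]{EV} for $R$ and $R_{fp}$.

\begin{definition}\label{def.modules}
An \emph{$R$-module} $M$ is a family of $R_c$-modules $M_c$ and $R_c$-linear maps $M_\alpha\colon M_c\to M_d$ such that
\[
M_\beta M_\alpha=M_{\beta\alpha}\qquad\text{and}\qquad M_{\id_c}=\id_{M_c}.
\]
A morphism $M\to M'$ is a family of $R_c$-linear maps $h_c\colon M_c\to M'_c$ with $h_dM_\alpha=M'_\alpha h_c$.

An \emph{$R_{fp}$-module} $X$ is a family of functors $X_c\colon(\fp{R_c})^{op}\to\Ab$ and natural transformations $X_\alpha\colon X_c\to\Phi_\alpha^*X_d$ such that, for all $F\in\fp{R_c}$ and $t\in X_c(F)$,
\[
X_\beta(X_\alpha(t))=X_{\beta\alpha}(t)\mu_{\beta,\alpha}\qquad\text{and}\qquad X_{\id_c}(t)\delta_c=t.
\]
A morphism $X\to X'$ is a family of natural transformations $\xi_c\colon X_c\to X'_c$ with $\xi_d(X_\alpha(t))=X'_\alpha(\xi_c(t))$.

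A module of either kind is \emph{cartesian} if all the adjoints $\widetilde M_\alpha$ (resp., $\widetilde X_\alpha$) are isomorphisms. An $R_{fp}$-module $X$ is \emph{locally flat} if all the $X_c$ are flat.
\end{definition}

We denote the two categories by $\Mod R$ and $\Mod{R_{fp}}$. The symbols $\mathrm{Mod}_{\mathrm{cart}}$ and $\lFlat$ indicate the full subcategories of cartesian and of locally flat modules.

\subsection{The induced Yoneda functor}

Following \cite[Definition 4.8]{EV}, we associate with an $R$-module $M$ the family $X=Y(M)$ given by $X_c=Y(M_c)$ and $X_\alpha(u)=\widetilde M_\alpha\circ(u\otimes\id_{R_d})$, for $u\colon F\to M_c$. In other words, $X_\alpha(u)$ is the $R_d$-linear map determined by
\begin{equation}\label{structure}
X_\alpha(u)(x\otimes1)=M_\alpha(u(x))\qquad(x\in F).
\end{equation}
For a morphism $h$ we put $Y(h)_c=Y(h_c)$.

\begin{proposition}\label{glue}
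These rules define a fully faithful functor $Y\colon\Mod R\to\Mod{R_{fp}}$. An $R_{fp}$-module $X$ lies in its essential image if and only if, for every $c$, there is an $R_c$-module $M_c$ with $X_c\cong Y(M_c)$.
\end{proposition}
\begin{proof}
Consider a family of modules $M_c$ and linear maps $M_\alpha$, on which we impose no axioms, and define $X_\alpha$ by \eqref{structure}. Let $M'_c$, $M'_\alpha$, $X'_\alpha$ be a second such family, and let $h_c\colon M_c\to M'_c$ be linear maps. For $u\colon F\to M_c$, $x\in F$ and $m=u(x)$, formula \eqref{structure} gives the following table:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{the equation}&\text{evaluated at}&\text{becomes}\\\hline
X_\beta(X_\alpha(u))=X_{\beta\alpha}(u)\circ\mu_{\beta,\alpha}&(x\otimes1)\otimes1&M_\beta(M_\alpha(m))=M_{\beta\alpha}(m)\\
X_{\id_c}(u)\circ\delta_c=u&x&M_{\id_c}(m)=m\\
h_d\circ X_\alpha(u)=X'_\alpha(h_c\circ u)&x\otimes1&h_d(M_\alpha(m))=M'_\alpha(h_c(m))
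\end{array}
\]
Each equation on the left compares two linear maps, whose domain is generated by the elements in the middle. Moreover, every $m\in M_c$ occurs, because $m=\hat m(1)$. Hence, in each row, the left equation holds for all $u$ if and only if the right one holds for all $m$. The first two rows say that $X$ is a module exactly when $M$ is one. The third row and Lemma \ref{yoneda}(1) say that $h\mapsto Y(h)$ is a bijection from the morphisms $M\to M'$ to the morphisms $Y(M)\to Y(M')$. It preserves identities and composition, so $Y$ is a fully faithful functor.

Now let $X$ be an $R_{fp}$-module with isomorphisms $X_c\cong Y(M_c)$. After transporting the maps $X_\alpha$ along these isomorphisms, we may assume that $X_c=Y(M_c)$. The map $v\mapsto v(-\otimes1)$ identifies $\Phi_\alpha^*Y(M_d)$ with $\Hom_{R_c}(-,M_d)$. By Lemma \ref{yoneda}(1), each $X_\alpha$ therefore has the form \eqref{structure} for a unique $R_c$-linear map $M_\alpha$. The first two rows show that $M$ is an $R$-module, and $X=Y(M)$. The converse is immediate.
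\end{proof}

\section{The representation theorem}

\subsection{Extension of scalars of a flat functor}

\begin{proposition}\label{key}
Let $\phi\colon A\to B$ be a ring homomorphism, let $\Phi=-\otimes_AB$, and let $X\colon(\fp A)^{op}\to\Ab$ be flat. Then the maps
\[
\theta_G\colon X\boxtimes\Hom_B(G,\Phi(-))\longrightarrow\Hom_B(G,X(A)\otimes_AB),\qquad t\boxtimes g\longmapsto(\bar t\otimes\id_B)\circ g,
\]
for $G\in\fp B$, form a natural isomorphism $\theta\colon\Phi_!X\to Y(X(A)\otimes_AB)$.
\end{proposition}
\begin{proof}
The map $\theta_G$ is well defined by \eqref{bar}, and its formula is natural in $G$. For $G=B$, identifying $\Hom_B(B,-)$ with the underlying group, it becomes
\[
X\boxtimes\Phi\longrightarrow X(A)\otimes_AB,\qquad t\boxtimes(x\otimes b)\longmapsto t\hat x\otimes b.
\]
Its inverse is $m\otimes b\mapsto m\boxtimes(1\otimes b)$. This is well defined since
\[
m\hat a\boxtimes(1\otimes b)=m\boxtimes(a\otimes b)=m\boxtimes(1\otimes\phi(a)b),
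\]
and the two composites are identities since $m\hat1=m$ and $t\hat x\boxtimes(1\otimes b)=t\boxtimes(x\otimes b)$. By additivity, $\theta_{B^n}$ is bijective for every $n$.

For an arbitrary $G$, a presentation $B^p\to B^q\to G\to0$ gives an exact sequence of functors
\[
0\longrightarrow\Hom_B(G,\Phi(-))\longrightarrow\Hom_B(B^q,\Phi(-))\longrightarrow\Hom_B(B^p,\Phi(-)).
\]
It remains exact after applying $X\boxtimes-$, because $X$ is flat. The functor $\Hom_B(-,X(A)\otimes_AB)$ is also left exact. Hence $\theta_G$ is the map induced on kernels by the isomorphisms $\theta_{B^q}$ and $\theta_{B^p}$, and so it is bijective.
\end{proof}

\subsection{The two equivalences}

\begin{theorem}[Estrada--Virili]\label{main}
For every small category $\C$ and every functor $R\colon\C\to\Ring$, the Yoneda functor $Y\colon\Mod R\to\Mod{R_{fp}}$ gives equivalences of categories
\[
\Mod R\simeq\lFlat(\Mod{R_{fp}})\qquad\text{and}\qquad\cmod R\simeq\lFlat(\cmod{R_{fp}}).
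\]
\end{theorem}
\begin{proof}
The functor $Y$ is fully faithful by Proposition \ref{glue}, and its values are locally flat by Lemma \ref{yoneda}(2). It remains to apply Proposition \ref{key} twice.

\smallskip
\emph{The essential image.} Let $X$ be locally flat. Apply Proposition \ref{key} to $X_c$ and the identity of $R_c$, identifying $-\otimes_{R_c}R_c$ with the identity functor. By \eqref{coyoneda}, we obtain
\[
X_c(G)\cong X_c\boxtimes\Hom_{R_c}(G,-)\cong\Hom_{R_c}(G,X_c(R_c)),
\]
naturally in $G$. Thus $X_c\cong Y(X_c(R_c))$ for every $c$, and $X$ lies in the essential image of $Y$ by Proposition \ref{glue}. This proves the first equivalence.

\smallskip
\emph{The cartesian condition.} Let $M$ be an $R$-module, let $X=Y(M)$ and let $\alpha\colon c\to d$. Apply Proposition \ref{key} to the flat functor $X_c=Y(M_c)$ and the homomorphism $R_\alpha$. Evaluation at $1$ identifies the $R_c$-module $X_c(R_c)$ with $M_c$, and then $\bar u=u$ for every $u\colon F\to M_c$. For $g\colon G\to\Phi_\alpha F$, formula \eqref{adjoint} and the definition of $X_\alpha$ give
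\[
\widetilde X_\alpha(u\boxtimes g)=X_\alpha(u)\circ g=\widetilde M_\alpha\circ(u\otimes\id_{R_d})\circ g=\widetilde M_\alpha\circ\theta_G(u\boxtimes g).
\]
So $\widetilde X_\alpha=Y(\widetilde M_\alpha)\circ\theta$, where $\theta$ is invertible. By Lemma \ref{yoneda}(1), $Y(\widetilde M_\alpha)$ is invertible exactly when $\widetilde M_\alpha$ is. Therefore $Y(M)$ is cartesian if and only if $M$ is cartesian, and the first equivalence restricts to the second.
\end{proof}

\end{document}
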